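\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\io}{\int_\Omega}
\newcommand{\ov}{\overline}
\newcommand{\Wp}{W^{1,p}_0(\Omega)}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sign}{sign}

\title[Gradient estimates by truncated powers]{Gradient estimates by truncated powers for elliptic equations with first order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convection term, drift term, Lorentz spaces, Hardy inequality.}
\subjclass[2020]{35J25, 35J60}

\begin{document}

\begin{abstract}
We give a short proof of Buccheri's theorems on the existence and Lorentz regularity of solutions to nonlinear Dirichlet problems with a convection or a drift term. One test function, a power of the solution modified at the level of its rearrangement, controls the rearrangements of the solution and of its gradient at once. No differential inequality is needed.
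\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and model problems}

This note deals with two non coercive Dirichlet problems, and with the way in which the Lorentz summability of the datum passes to the solution and to its gradient. The results are due to Buccheri \cite{Bu}; our purpose is to prove them more simply. We describe the argument on linear models and postpone the general statements to Section \ref{main}.

The first model contains a \emph{convection term}:
\begin{equation}\label{model}
\begin{cases}
-\diver(A(x)\nabla u)=-\diver(uE(x))+f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^N$ is open and bounded, $N>2$, and $A$ is a bounded measurable matrix with $A(x)\xi\cdot\xi\ge\alpha|\xi|^2$, $\alpha>0$. Testing with $u$ produces the term $\|uE\|_2\|\nabla u\|_2$, which cannot be absorbed when $E$ is large. For this reason the classical theory \cite{St} requires either a small field or a large zero order term. For $E\in L^N(\Omega)^N$ these restrictions were removed in \cite{DP}, by symmetrization, and in \cite{B09}, by a logarithmic estimate. If $E$ is as singular as $1/|x|$, its size does affect the regularity of $u$; see \cite{B15} and, for finite energy solutions of nonlinear problems, \cite{FGMZ}. In Lorentz spaces the result is the following, where a bar denotes the decreasing rearrangement and $\omega_N$ is the volume of the unit ball.

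\begin{teo}[\cite{Bu}]\label{linear}
Let $f\in L^{m,q}(\Omega)$ with $1<m<\frac N2$, $m\ne\frac{2N}{N+2}$ and $0<q\le\infty$. Let $E=\cF+\cE$, where $\cF$ is bounded and $\ov{\cE}(s)\le Bs^{-1/N}$ with $B<\alpha\omega_N^{1/N}\frac{N-2m}{m}$. Then \eqref{model} has a distributional solution $u\in L^{\frac{Nm}{N-2m},q}(\Omega)$. It satisfies $|\nabla u|\in L^{\frac{Nm}{N-m},q}(\Omega)$ if $m<\frac{2N}{N+2}$, and $u\in W^{1,2}_0(\Omega)$ if $m>\frac{2N}{N+2}$.
\end{teo}

The proof in \cite{Bu} follows Talenti's method \cite{T}, and it is the only one we know for the whole statement. It differentiates integrals over level sets, replaces $E$ by a pseudo rearrangement, and integrates a differential inequality for $\ov u$. A second differential argument, in the spirit of \cite{AFT}, then gives the estimate of the gradient.

We use instead the test function
\[
\min\{|u|,k\}^{\theta}\sign u,\qquad k=\ov u(t),
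\]
with $\theta$ slightly \emph{larger} than the exponent one would choose for $f\in L^m(\Omega)$. The assumption on $B$ is strict, so Hardy's inequality still absorbs the singular part of $E$. What remains is an energy estimate for $v=\min\{|u|,k\}^{(\theta+1)/2}$. Since $\ov v$ is constant on $(0,t)$, the Sobolev inequality turns this estimate into a bound for $\ov u(t)$. The same energy controls $\nabla u$ outside a set of measure $t$, and so it also bounds $\ov{|\nabla u|}(2t)$. The excess in $\theta$ provides the decay needed to pass from these pointwise bounds to every Lorentz norm.

The second model contains a \emph{drift term}:
\[
\begin{cases}
-\diver(A(x)\nabla u)=E(x)\cdot\nabla u+f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\]
For it, \cite{Bu} obtains the conclusions of Theorem \ref{linear} when $B<\alpha\omega_N^{1/N}N\frac{m-1}m$, with the further help of Gronwall's lemma. The case $E\in L^N(\Omega)^N$ with Lebesgue data is also treated in \cite{BBC}, by contradiction. Our argument needs only one change of principle: above the level $k$ the test function continues with a slightly \emph{smaller} power.

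Several of our ingredients are borrowed. Power test functions go back to \cite{St,BG}, and they are combined with Hardy's inequality in \cite{B15}. The logarithmic estimate for the convection term is that of \cite{B09}. Its reflected version for the drift term adapts the proof of \cite[Theorem 8.16]{GT}. Splitting the gradient along a level set of $u$ comes from \cite{B6}, and the level $\ov u(t)$ is used for this purpose in \cite{AFT,Bu}. Truncation at levels of the rearrangement is also familiar from the theory of Sobolev inequalities \cite{MMP}. The compactness argument is a variant of those in \cite{BM,Bu}. Our contribution is the pair of Lemmas \ref{pointC} and \ref{pointD}, which replace the symmetrization of the equation.

\section{Main results}\label{main}

From now on $\Omega\subset\mathbb R^N$ is a bounded open set and $1<p<N$. We write $r'=\frac r{r-1}$, $r^*=\frac{Nr}{N-r}$, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. For a measurable function or vector field $v$ we set
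\[
\ov v(t)=\inf\{k\ge0:\ |\{|v|>k\}|\le t\},\qquad \tilde v(t)=\frac1t\int_0^t\ov v(s)\,ds .
\]
For $0<q\le\infty$ let $L^q_*=L^q((0,|\Omega|),dt/t)$ and
\[
\|v\|_{r,q}=\|t^{1/r}\ov v(t)\|_{L^q_*},\qquad [v]_{r,q}=\|t^{1/r}\tilde v(t)\|_{L^q_*}.
\]
The first quantity defines the Lorentz space $L^{r,q}(\Omega)$, and the second is equivalent to it when $r>1$. The condition $[v]_{1,q}<\infty$ defines the space $\mathbb L^{1,q}(\Omega)$; in particular $\mathbb L^{1,\infty}(\Omega)=L^1(\Omega)$.

Let $a:\Omega\times\mathbb R^N\to\mathbb R^N$ be a Carath\'eodory function such that, for some $\alpha,\beta>0$,
\begin{equation}\label{a}
\begin{gathered}
a(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |a(x,\xi)|\le\beta|\xi|^{p-1},\\
(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)>0\quad\text{for }\xi\neq\eta .
\end{gathered}
\end{equation}
The general convection problem is
\begin{equation}\label{PC}
-\diver a(x,\nabla u)=-\diver(|u|^{p-2}u\,E)+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
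\end{equation}
where $E=\cF+\cE$, $\cF\in L^\infty(\Omega)^N$, and
\begin{equation}\label{EC}
\ov\cE(s)\le\Big(\frac B{s^{1/N}}\Big)^{p-1},\qquad B<\alpha^{\frac1{p-1}}\,\omega_N^{\frac1N}\,\frac{N-pm}{(p-1)m}.
\end{equation}
In the arXiv version of \cite{Bu}, whose numbering we follow, the first inequality is printed with $B$ in place of $B^{p-1}$. This is a misprint, immaterial for $p=2$. The proof of Lemma 4.1 there uses \eqref{EC}, and Remark \ref{sharp} below shows that the literal reading makes the theorem false for $p\ne2$.

By a \emph{solution} we mean a function $u\in W^{1,1}_0(\Omega)$ such that $|\nabla u|^{p-1}$ and $|E||u|^{p-1}$ are integrable and the equation holds against all $\phi\in C^1_0(\Omega)$. Put $m_0=\frac N{N(p-1)+1}$.

\begin{teo}[{\cite[Theorem 2.1]{Bu}}]\label{T1}
Assume \eqref{a} and \eqref{EC}, and let $f\in L^{m,q}(\Omega)$ with $0<q\le\infty$.

(i) If $\max\{1,m_0\}<m<(p^*)'$, then \eqref{PC} has a solution with
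\begin{equation}\label{reg}
u\in L^{\frac{(p-1)Nm}{N-pm},(p-1)q}(\Omega),\qquad |\nabla u|\in L^{\frac{(p-1)Nm}{N-m},(p-1)q}(\Omega).
\end{equation}

(ii) If $(p^*)'<m<\frac Np$, then \eqref{PC} has a solution in
\[
\Wp\cap L^{\frac{(p-1)Nm}{N-pm},(p-1)q}(\Omega).
\]
\end{teo}

The next statement gathers the four borderline cases considered in \cite{Bu}.

\begin{teo}[{\cite[Theorem 2.2]{Bu}}]\label{T2}
Assume \eqref{a} and \eqref{EC} with $m=\max\{1,m_0\}$. Let $0<q\le\infty$ if $p>2-\frac1N$, and $0<q\le\frac1{p-1}$ otherwise. If $[f]_{m,q}<\infty$, then \eqref{PC} has a solution satisfying \eqref{reg}.
\end{teo}

The general drift problem is
\begin{equation}\label{PD}
-\diver a(x,\nabla u)=|\nabla u|^{p-2}E\cdot\nabla u+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $E=\cF+\cE$, $\cF\in L^\infty(\Omega)^N$, and
\begin{equation}\label{ED}
\ov\cE(s)\le\frac B{s^{1/N}},\qquad B<\alpha\,\omega_N^{\frac1N}N\,\frac{m-1}m .
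\end{equation}
Solutions are defined as before, with $|E||\nabla u|^{p-1}$ in place of $|E||u|^{p-1}$.

\begin{teo}[{\cite[Theorem 2.3]{Bu}}]\label{T3}
Theorem \ref{T1} remains true when \eqref{PC} and \eqref{EC} are replaced by \eqref{PD} and \eqref{ED}.
\end{teo}

Dividing the equation by $\alpha$, we assume that $\alpha=1$. All the regularity assertions are expressed by the finiteness of
\[
\cN(u)=\big\||u|^{p-1}\big\|_{\frac{Nm}{N-pm},q}+
\begin{cases}\big\||\nabla u|^{p-1}\big\|_{m^*,q}&\text{if }m<(p^*)',\\[2pt]
\big\||\nabla u|^{p-1}\big\|_{p'}&\text{if }m>(p^*)'.\end{cases}
\]
The three theorems are proved by the same steps:
\begin{itemize}
\item pointwise estimates for approximate solutions $u_n$;
\item a bound for $\cN(u_n)$;
\item passage to the limit.
\end{itemize}

To define $u_n$, let $T_k(y)=y\min\{1,k/|y|\}$ for scalars and vectors $y$, with $T_k(0)=0$. We consider the problem
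\begin{equation}\label{appr}
\io a(x,\nabla u_n)\cdot\nabla\phi=\io H_n\cdot\nabla\phi+\io b_n\phi\qquad\forall\,\phi\in\Wp,
\end{equation}
where
\begin{align*}
H_n&=T_n(|u_n|^{p-2}u_nE),& b_n&=T_n(f)&&\text{for \eqref{PC}},\\
H_n&=0,& b_n&=T_n(|\nabla u_n|^{p-2}E\cdot\nabla u_n+f)&&\text{for \eqref{PD}}.
\end{align*}
The lower order terms are bounded Carath\'eodory functions. Hence a solution $u_n\in\Wp$ exists by the Leray--Lions theorem \cite{LL}. Since $H_n$ and $b_n$ are bounded, so is $u_n$ (see \cite{St} and \cite[Chapter 4]{LU}).

Below, the hypotheses of one of the three theorems are in force. The letters $c,C$ denote positive constants that may depend on the data, including $f$, but not on $n$, $t$ or $k$.

\section{Preliminaries}

Section \ref{back} shows how pointwise estimates lead to a bound for $\cN$. Section \ref{comp} shows how such a bound leads to a solution.

\subsection{Background on rearrangements}\label{back}

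We use the following standard facts (see \cite{BS,Gr}):
\begin{itemize}
\item the Hardy--Littlewood inequality $\io|vw|\le\int_0^{|\Omega|}\ov v\,\ov w$;
\item $\widetilde{v+w}\le\tilde v+\tilde w$, and $\ov v(t)\le\tilde v(t)\le t^{-1/r}\|v\|_r$ for $r\ge1$;
\item $\ov{\Phi(|v|)}=\Phi(\ov v)$ if $\Phi$ is continuous and nondecreasing with $\Phi(0)=0$;
\item the inclusions between Lorentz spaces, and the lower semicontinuity of $\|\cdot\|_{r,q}$ under a.e.\ convergence.
\end{itemize}
For $v\in\Wp$, the inequalities of Sobolev and Chebyshev give
\begin{equation}\label{sob}
\ov v(s)\le C\|\nabla v\|_p\,s^{-1/p^*}.
\end{equation}
Moreover, since $|\{|v|>\ov v(t)\}|\le t$, Chebyshev's inequality on the complement of this set gives
\begin{equation}\label{split}
\ov{|\nabla v|}(2t)^p\le\frac1t\int_{\{|v|\le\ov v(t)\}}|\nabla v|^p .
\end{equation}
Finally, Hardy's inequality combined with the P\'olya--Szeg\H o principle reads \cite{Al}
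\begin{equation}\label{alv}
\int_0^{|\Omega|}s^{-\frac pN}\,\ov v(s)^p\,ds\le\Big(\frac{p^*}{N\omega_N^{1/N}}\Big)^p\io|\nabla v|^p .
\end{equation}

Set $W=|E|^{1/(p-1)}$ in the convection case and $W=|E|$ in the drift case. In both cases $\ov W(s)\le Cs^{-1/N}$, so $W\in L^r(\Omega)$ for all $r<N$. More precisely, for each $\varepsilon>0$ we have $W^p\le(1+\varepsilon)W_0^p+C_\varepsilon$ with $\ov{W_0}(s)\le Bs^{-1/N}$. By the Hardy--Littlewood inequality and \eqref{alv},
\begin{equation}\label{hardy}
\|Wv\|_p^p\le\kappa^p\|\nabla v\|_p^p+C_\kappa\|v\|_p^p\qquad\text{for every }\kappa>\frac{Bp^*}{N\omega_N^{1/N}} .
\end{equation}
H\"older's inequality also gives some $r>1$ such that
\begin{equation}\label{holder}
\begin{aligned}
\big\||\nabla u|^{p-1}\big\|_r+\big\|W^{p-1}|u|^{p-1}\big\|_r&\le C\cN(u),\\
\big\|W|\nabla u|^{p-1}\big\|_r&\le C\cN(u)\quad\text{if }m>1 .
\end{aligned}
\end{equation}
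Indeed, $\frac{p-1}N+\frac{N-pm}{Nm}=\frac1{m^*}<1$, while $\frac1N+\frac1{m^*}=\frac1m$ and $\frac1N+\frac1{p'}<1$.

Let $1\le m_1\le m<m_2$, where $m_1=m$ is allowed only if $m=1$. The associated Calder\'on operator is
\[
Sg(t)=\int_0^{|\Omega|}\ov g(s)\,\min_{i=1,2}\Big(\frac st\Big)^{1/m_i}\,\frac{ds}s .
\]
Its boundedness is classical \cite{BS}. We include the proof in order to cover $q<1$ and $m=1$.

\begin{lemma}\label{cald}
$\|t^{1/m}Sg(t)\|_{L^q_*}\le C[g]_{m,q}$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $t_j=2^{-j}|\Omega|$ and $c_j=t_j^{1/m}\tilde g(t_{j+1})$. Since $\tilde g$ is nonincreasing, $\|(c_j)\|_{\ell^q}\le C[g]_{m,q}$. If $m_1<m$ and $t_{j+1}<t\le t_j$, then for some $\varepsilon>0$
\[
t^{1/m}Sg(t)=\int_0^{|\Omega|}s^{1/m}\ov g(s)\min_i\Big(\frac st\Big)^{\frac1{m_i}-\frac1m}\frac{ds}s\le C\sum_{l\ge0}2^{-\varepsilon|l-j|}c_l .
\]
The same bound holds if $m_1=m=1$, because then the integral over $(0,t)$ equals $t\tilde g(t)\le c_j$. Convolution with $2^{-\varepsilon|j|}$ is bounded on $\ell^q$, by Minkowski's inequality if $q\ge1$ and by the subadditivity of $x\mapsto x^q$ if $q<1$.
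\end{proof}

\begin{lemma}\label{lor}
Let $0\le U\in\Wp\cap L^\infty(\Omega)$ and $g=|f|+U^{p-1}$. Suppose that, for $0<t<|\Omega|$,
\begin{align}
\ov U(t)^{p-1}&\le C_0\,t^{p/N}Sg(t),\label{P1}\\
\ov{|\nabla U|}(2t)^{p-1}&\le C_0\,t^{1/N}Sg(t)&&\text{if }m<(p^*)',\label{P2}\\
\io|\nabla U|^p&\le C_0\io\big(W^pU^p+|f|U\big)&&\text{if }m>(p^*)'.\label{P3}
\end{align}
Then there are $\tau\in(0,|\Omega|)$ and $C$, depending only on $C_0,m_1,m_2$ and the data, such that
\[
\cN(U)\le C\big(1+\ov U(\tau)^{p-1}\big).
\]
\end{lemma}

\begin{proof}
The quantity $X=\|U^{p-1}\|_{\frac{Nm}{N-pm},q}$ is finite because $U$ is bounded, and
\begin{equation}\label{weak}
\ov U(s)^{p-1}\le CXs^{\frac pN-\frac1m}.
\end{equation}
Use \eqref{weak} for $s<\tau$ and $\ov U(s)\le\ov U(\tau)$ for $s\ge\tau$. Together with \eqref{P1} and Lemma \ref{cald}, this gives
\[
X\le C[g]_{m,q}\le C\big(1+\|U^{p-1}\|_{m^*}\big)\le C\big(1+\ov U(\tau)^{p-1}+\tau^{\frac{p-1}N}X\big),
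\]
with $C$ independent of $\tau$. Fixing $\tau$ small, we obtain $X+[g]_{m,q}\le C(1+\ov U(\tau)^{p-1})$.

If $m<(p^*)'$, then \eqref{P2} and Lemma \ref{cald} bound $\||\nabla U|^{p-1}\|_{m^*,q}$ by $C[g]_{m,q}$. If $m>(p^*)'$, then $\frac{(p-1)Nm}{N-pm}>p^*$. Hence \eqref{weak} and the Hardy--Littlewood inequality bound the right hand side of \eqref{P3} by $C(X^{p'}+X^{1/(p-1)})$, and $\||\nabla U|^{p-1}\|_{p'}\le C(1+X)$.
\end{proof}

\subsection{A compactness result}\label{comp}

\begin{lemma}\label{limit}
If the solutions of \eqref{appr} satisfy $\cN(u_n)\le C$, then the corresponding problem, \eqref{PC} or \eqref{PD}, has a solution $u$ with $\cN(u)\le C$. If $m>(p^*)'$, then $u\in\Wp$.
\end{lemma}

\begin{proof}
By \eqref{holder}, the sequences $a(x,\nabla u_n)$, $H_n$ and $b_n$ are bounded in $L^1$ and equi-integrable. In all three theorems either $(p-1)m^*>1$, or $(p-1)m^*=1$ and $(p-1)q\le1$. Thus $u_n$ is bounded in $W^{1,1}_0(\Omega)$, and a subsequence converges to some $u$ in $L^1(\Omega)$ and a.e. Testing \eqref{appr} with $T_k(u_n)$ gives
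\[
\io|\nabla T_k(u_n)|^p\le k^{p-1}\io W^{p-1}|\nabla T_k(u_n)|+Ck,
\]
so $T_k(u_n)\rightharpoonup T_k(u)$ in $\Wp$ for every $k$. For the moment we define $\nabla u$ as $\nabla T_k(u)$ on $\{|u|<k\}$.

Fix $k>0$ and $0<\varepsilon<1$, and put
\[
z_n=T_\varepsilon(u_n-T_k(u))=T_\varepsilon(T_{k+1}(u_n)-T_k(u)).
\]
Then $z_n\rightharpoonup z=T_\varepsilon(u-T_k(u))$ in $\Wp$, and \eqref{appr} yields
\[
\io\big(a(x,\nabla u_n)-a(x,\nabla T_k(u))\big)\cdot\nabla z_n\le C\varepsilon+\io\big(H_n-a(x,\nabla T_k(u))\big)\cdot\nabla z_n .
\]
Since $\nabla z_n=0$ where $|u_n|>k+1$, we may replace $u_n$ by $T_{k+1}(u_n)$ in $H_n$. The resulting fields converge strongly in $L^{p'}$, by dominated convergence, to a limit independent of $\varepsilon$. Also $\nabla z=\chi_{\{k<|u|<k+\varepsilon\}}\nabla T_{k+1}(u)$. Therefore the right hand side tends, as $n\to\infty$, to a number $\delta_k(\varepsilon)$ which vanishes as $\varepsilon\to0$.

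The integrand on the left is nonnegative. On $\{|u|<k,\ |u_n-u|<\varepsilon\}$ it equals
\[
D_n=\big(a(x,\nabla u_n)-a(x,\nabla u)\big)\cdot(\nabla u_n-\nabla u).
\]
Hence, for every $\eta>0$,
\[
\limsup_{n\to\infty}|\{D_n>\eta\}|\le|\{|u|\ge k\}|+\delta_k(\varepsilon)/\eta .
\]
Letting $\varepsilon\to0$ and then $k\to\infty$, we see that $D_n\to0$ in measure, and so a.e.\ along a subsequence. At almost every $x$, the first two conditions in \eqref{a} then force $\nabla u_n(x)$ to be bounded, and the third identifies each of its cluster points with $\nabla u(x)$. Thus $\nabla u_n\to\nabla u$ a.e.

By lower semicontinuity, $\cN(u)\le C$ and $\nabla u\in L^1(\Omega)^N$. It follows that $T_k(u)\to u$ in $W^{1,1}_0(\Omega)$, and in $\Wp$ if $m>(p^*)'$. Vitali's theorem allows us to pass to the limit in \eqref{appr} for $\phi\in C^1_0(\Omega)$.
\end{proof}

\section{Proof of the results}

It remains to bound $\cN(u_n)$. For $1\le r<\frac Np$ let
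\[
\gamma(r)=\frac1{p^*}\,\frac{(p-1)Nr}{N-pr},\qquad\theta(r)=p\gamma(r)-p+1 .
\]
These functions are continuous and increasing, with $\theta(1)=0$ and $\gamma((p^*)')=1$. They satisfy
\begin{equation}\label{exp}
\frac{\theta(r)}{\gamma(r)p^*}=1-\frac1r,\qquad\frac{p-1}{\gamma(r)p^*}=\frac1r-\frac pN .
\end{equation}
The assumptions on $B$ say precisely that $\kappa$ in \eqref{hardy} can be fixed so that
\begin{equation}\label{small}
\kappa\,\gamma(m)<1\ \text{ under \eqref{EC}},\qquad \kappa\,\frac{\gamma(m)}{\theta(m)}<1\ \text{ under \eqref{ED}}.
\end{equation}
We shall choose $m_2\in(m,\frac Np)$ close to $m$. If $m<(p^*)'$, we always take $m_2<(p^*)'$, so that $\gamma(m_2)<1$.

A \emph{weight} is a piecewise continuous function $\psi\ge0$ on $(0,\infty)$ which is integrable near $0$. We set $\psi(0)=0$ and $\Psi(r)=\int_0^r\psi$. If $0\le U\in\Wp\cap L^\infty(\Omega)$ and $\io\psi(U)|\nabla U|^p<\infty$, then $\int_0^U\psi^{1/p}$ belongs to $\Wp$. Indeed, it is the limit in that space of the functions obtained from $\min\{\psi,j\}$ as $j\to\infty$.

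\subsection{Convection term}

Let $U=|u_n|$. For a bounded weight $\psi$, test \eqref{appr} with $\Psi(U)\sign u_n$ and use $|H_n||\nabla U|\le\frac1{p'}W^pU^p+\frac1p|\nabla U|^p$. This gives
\begin{equation}\label{C}
\io\psi(U)|\nabla U|^p\le\io W^pU^p\psi(U)+p'\io|f|\Psi(U).
\end{equation}
By monotone convergence, \eqref{C} holds for every weight.

\begin{lemma}\label{pointC}
For $m_1=1$ and $m_2$ close to $m$, the function $U$ satisfies \eqref{P1}--\eqref{P3}, with $C_0$ independent of $n$.
\end{lemma}

\begin{proof}
The choice $\psi=1$ gives \eqref{P3}. By \eqref{small} we can fix $m_2$ so that $\gamma=\gamma(m_2)$ satisfies $\kappa\gamma<1$; let $\theta=\theta(m_2)>0$. Given $t$, put $k=\ov U(t)$. If $k=0$, then \eqref{P1} is trivial and \eqref{P2} follows from \eqref{split}. Otherwise take
\[
\psi(r)=\gamma^pr^{\theta-1}\chi_{(0,k)}(r),\qquad v=T_k(U)^\gamma,\qquad V=\|\nabla v\|_p .
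\]
Inequality \eqref{C} gives
\[
V^p\le\gamma^p\io W^pv^p+C\io|f|\,v^{\theta/\gamma}<\infty .
\]
Apply \eqref{hardy}, absorb $(\kappa\gamma)^pV^p$, and note that $v^p\le U^{p-1}v^{\theta/\gamma}$. We get
\[
V^p\le C\io g\,v^{\theta/\gamma},\qquad g=|f|+U^{p-1}.
\]
Now $\ov v=k^\gamma$ on $(0,t]$, so \eqref{sob} improves to
\[
\ov v(s)\le CV\max\{s,t\}^{-1/p^*}.
\]
By the Hardy--Littlewood inequality and \eqref{exp},
\[
V^p\le CV^{\theta/\gamma}\int_0^{|\Omega|}\ov g(s)\max\{s,t\}^{\frac1{m_2}-1}ds=CV^{\theta/\gamma}\,t^{1/m_2}Sg(t).
\]
Set $K=(Vt^{-1/p^*})^{1/\gamma}$. Since $p-\frac\theta\gamma=\frac{p-1}\gamma$, the last two displays and \eqref{exp} give
\begin{equation}\label{K}
k\le CK,\qquad K^{p-1}\le Ct^{p/N}Sg(t).
\end{equation}
This proves \eqref{P1}. If $m<(p^*)'$, then $\gamma<1$ and $|\nabla U|\le Ck^{1-\gamma}|\nabla v|$ a.e.\ on $\{U\le k\}$. By \eqref{split},
\[
\ov{|\nabla U|}(2t)\le Ck^{1-\gamma}Vt^{-1/p}=Ck^{1-\gamma}K^\gamma t^{-1/N}\le CKt^{-1/N},
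\]
and \eqref{P2} follows from \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Lemmas \ref{pointC} and \ref{lor}, $\cN(u_n)\le C(1+\ov U(\tau)^{p-1})$, with $\tau$ independent of $n$. The weight $\psi(r)=(1+r)^{-p}$ in \eqref{C} gives
\[
\io|\nabla\log(1+U)|^p\le\io W^p+C\|f\|_1\le C .
\]
Hence $\log(1+\ov U(\tau))\le C$ by \eqref{sob}. So $\cN(u_n)\le C$, and Lemma \ref{limit} concludes the proof.
\end{proof}

\begin{rem}\label{sharp}
The following example, not needed for the proofs, justifies the form of \eqref{EC}. Let $\Omega$ be the unit ball, $f=1$, $a(\xi)=\alpha|\xi|^{p-2}\xi$ with any $\alpha>0$, and
\[
\rho=\min\{2|x|,1\}^\lambda,\qquad E=-a(\nabla\rho/\rho),\qquad\lambda>0 .
\]
Then $\ov E(s)\le\alpha\lambda^{p-1}(\omega_N/s)^{(p-1)/N}$, so \eqref{EC} holds when $\lambda<\frac{N-pm}{(p-1)m}$.

Suppose that $u\in\Wp$ solves \eqref{PC}. By Hardy's inequality, $z=\rho u$ belongs to $\Wp$ and $J=a(\nabla u)-a(-u\nabla\rho/\rho)$ belongs to $L^{p'}$. The equation reads $-\diver J=1$, and $J\cdot\nabla z\ge0$ by monotonicity. Testing with the negative part of $z$ gives $z\ge0$. On the annulus $\frac12<|x|<1$ we have $E=0$ and $z=u$. Comparison with the radial solution vanishing on the boundary of the annulus gives $z\ge c>0$ near $|x|=\frac34$. Testing with $(c-z)_+\chi_{\{|x|<3/4\}}$ then gives $z\ge c$ for $|x|<\frac34$. Thus $u\ge c|x|^{-\lambda}$ near the origin, and the conclusion of Theorem \ref{T1}(ii) fails whenever $\lambda>\frac{N-pm}{(p-1)m}$.

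If $B^{p-1}$ were replaced by $B$ in \eqref{EC} and $p\ne2$, every $\lambda$ would be admissible for a suitable $\alpha$.
\end{rem}

\subsection{Drift term}

Testing \eqref{appr} with $\Psi(|u_n|)\sign u_n$, and using monotone convergence for unbounded weights, we find that $U=|u_n|$ satisfies
\begin{equation}\label{D}
\io\psi(U)|\nabla U|^p\le\io\big(W|\nabla U|^{p-1}+|f|\big)\Psi(U)\qquad\text{for every weight }\psi .
\end{equation}
Translating the weight shows that $(U-h)_+$ also satisfies \eqref{D}, for every $h\ge0$.

\begin{lemma}\label{pointD}
For $1<m_1<m<m_2$ close to $m$, every nonnegative $U\in\Wp\cap L^\infty(\Omega)$ satisfying \eqref{D} also satisfies \eqref{P1}--\eqref{P3}, with $C_0$ independent of $U$.
\end{lemma}

\begin{proof}
The choice $\psi=1$ and Young's inequality give \eqref{P3}. Write $\gamma_i=\gamma(m_i)$, $\theta_i=\theta(m_i)$, $M=\max_i\gamma_i^p/\theta_i$ and $\Lambda=M\gamma_1^{1-p}$. As $m_1,m_2\to m$ we have $\Lambda\to\gamma(m)/\theta(m)$. By \eqref{small} we can therefore fix $m_1,m_2$ so that $\kappa\Lambda<1$.

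As before we may assume that $k=\ov U(t)>0$. Take
\[
\Phi(r)=\min_i\Big(\frac rk\Big)^{\gamma_i},\qquad\psi=(\Phi')^p,\qquad v=\Phi(U),\qquad z=\min_i\Big(\frac Uk\Big)^{\theta_i}.
\]
Both minima are attained at $i=2$ below the level $k$ and at $i=1$ above it. With this $i$ we have $\psi(r)=\gamma_i^pk^{-p}(r/k)^{\theta_i-1}$, and hence
\[
\Psi(U)\le Mk^{1-p}z,\qquad |\nabla U|^{p-1}\Psi(U)\le\Lambda v|\nabla v|^{p-1},\qquad v^p=k^{1-p}U^{p-1}z .
\]
The right hand side of \eqref{D} is finite, so $V=\|\nabla v\|_p<\infty$, and
\[
V^p\le\Lambda\|Wv\|_pV^{p-1}+Mk^{1-p}\io|f|z .
\]
By \eqref{hardy}, $\|Wv\|_p\le\kappa V+C\|v\|_p$. Since $\kappa\Lambda<1$, Young's inequality gives
\[
k^{p-1}V^p\le C\io gz,\qquad g=|f|+U^{p-1}.
\]

Put $Y=Vt^{-1/p^*}$. By \eqref{sob}, $\ov v(s)\le CY(t/s)^{1/p^*}$; in particular $Y\ge c$, because $\ov v(t)=1$. Since $\theta_1/\gamma_1<\theta_2/\gamma_2$, we have $z=\min_iv^{\theta_i/\gamma_i}$, and \eqref{exp} gives
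\[
\ov z(s)\le CY^{\theta_2/\gamma_2}\min_i\Big(\frac ts\Big)^{1-\frac1{m_i}} .
\]
The Hardy--Littlewood inequality now yields
\[
k^{p-1}Y^pt^{1-p/N}\le CY^{\theta_2/\gamma_2}\,t\,Sg(t).
\]
So \eqref{K} holds with $K=kY^{1/\gamma_2}$, which proves \eqref{P1}. If $m<(p^*)'$, then $\gamma_2<1$ and $|\nabla U|\le Ck|\nabla v|$ a.e.\ on $\{U\le k\}$. By \eqref{split},
\[
\ov{|\nabla U|}(2t)\le CkYt^{-1/N}\le CKt^{-1/N},
\]
and \eqref{P2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $U=|u_n|$, let $\tau$ be given by Lemmas \ref{pointD} and \ref{lor}, and set $h=\ov U(\tau)$. Then $\cN(u_n)\le C(1+h^{p-1})$. By Lemma \ref{limit} it suffices to bound $h$.

Lemmas \ref{pointD} and \ref{lor} also apply to $Z=(U-h)_+$, with the same $\tau$. As $\ov Z(\tau)=0$, they give $\cN(Z)\le C$. By \eqref{holder},
\[
\int_{\{U>h\}}W|\nabla U|^{p-1}\le C .
\]
Now use \eqref{D} with
\[
\psi(r)=(1+h-r)^{-p}\chi_{(0,h)}(r),\qquad v=\log\frac{1+h}{1+h-T_h(U)} .
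\]
Since $(p-1)\Psi(U)\le(1+h-T_h(U))^{1-p}\le1$, we obtain
\begin{align*}
(p-1)\io|\nabla v|^p&\le\io W|\nabla v|^{p-1}+\int_{\{U>h\}}W|\nabla U|^{p-1}+\|f\|_1\\
&\le\|W\|_p\|\nabla v\|_p^{p-1}+C .
\end{align*}
Thus $\|\nabla v\|_p\le C$, and \eqref{sob} gives $\log(1+h)=\ov v(\tau)\le C$.
\end{proof}

\end{document}
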